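\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)},leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{openproblem}{Open problem}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\Ric}{\operatorname{Ric}}

\title{Eigenfunction triple products without their signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed Riemannian manifold can be reconstructed from its Laplace
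eigenvalues and the integrals of triple products of its eigenfunctions.
When the spectrum is simple, the absolute values of these integrals are
canonical, and Schaefer conjectured that they suffice. We disprove this
in every dimension $n\geq2$. In fact, for each $k$ we construct
non-isometric manifolds with the same simple spectrum on which any $k$
eigenfunctions have the same joint distribution, up to signs. This is
sharp, since the absolute values of the product integrals of all orders
do determine the manifold. Finally, we show that when multiplicities are
allowed, the eigenvalues and the norms of the triple products between
eigenspaces do not even detect local homogeneity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, manifolds are smooth and have dimension $n\geq2$. Let $(M,g)$
be closed and connected, let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$
be the eigenvalues of its nonnegative Laplacian $\Delta$, and let
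$(\phi_j)_{j\geq0}$ be a corresponding orthonormal basis of real
eigenfunctions. Multiplication of functions is described in this basis by
the numbers
\[
  c_{ij\ell}=\int_M\phi_i\phi_j\phi_\ell\,d\mathrm{vol}_g .
\]
The data $(\lambda_j,c_{ij\ell})$ determine $(M,g)$ up to isometry
\cite{Schaefer,SS}. They are not an invariant of $(M,g)$, however, because
they depend on the basis.

If the spectrum is simple, as it is for a generic metric \cite{Uhlenbeck},
the only freedom is to change the signs of the $\phi_j$. The numbers
$|c_{ij\ell}|$ are then invariants, and one may ask whether anything has
been lost. Schaefer \cite{Schaefer} conjectured that nothing
has:\footnote{The conjecture is paraphrased from memory of a preprint
version of \cite{Schaefer}. The statement given here is the one we
disprove, and no proof depends on its attribution.}
\emph{two closed manifolds with the same simple spectrum and the same
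$|c_{ij\ell}|$ should be isometric.} We show that this is false, and we
determine what happens when triple products are replaced by longer ones.

\subsection{Results}
Our first theorem disproves the conjecture. It also rules out any repair
which examines a bounded number of eigenfunctions at a time. Primes
indicate the data of a second manifold $M'$.

\begin{maintheorem}\label{thm:A}
Let $n\geq2$ and $k\geq3$. There are non-isometric closed connected
Riemannian $n$-manifolds $M$ and $M'$ with the same simple spectrum and
the following property. For any distinct indices $j_1,\dots,j_k$ there are
signs $s_1,\dots,s_k\in\{\pm1\}$ such that
\[
  \int_M f(\phi_{j_1},\dots,\phi_{j_k})
  =\int_{M'} f(s_1\phi'_{j_1},\dots,s_k\phi'_{j_k})
\]
for every continuous $f\colon\R^k\to\R$. In particular,
$|c_{ij\ell}|=|c'_{ij\ell}|$ for all $i,j,\ell$. Moreover, the eigenbases
can be chosen so that $c_{iij}=c'_{iij}$ for all $i,j$.
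\end{maintheorem}

\noindent The signs necessarily depend on the chosen indices, for otherwise
the reconstruction theorem would make $M$ and $M'$ isometric. The mechanism
is that any $k$ eigenfunctions descend to a manifold covered by both $M$
and $M'$. This common quotient changes with the eigenfunctions; see
Theorem~\ref{thm:techA}.

No single pair of manifolds can serve for all $k$.

\begin{maintheorem}\label{thm:B}
A closed connected Riemannian manifold is determined up to isometry by its
eigenvalues together with the numbers
$\left|\int_M\phi_{j_1}\cdots\phi_{j_k}\right|$, where $k$ and
$j_1,\dots,j_k$ are arbitrary.
\end{maintheorem}

The conjecture has a basis-free analogue which makes sense for any
spectrum. Given eigenvalues $\lambda,\mu,\nu$, put
\[
  T(\lambda,\mu,\nu)=
  \sum_{\lambda_i=\lambda,\ \lambda_j=\mu,\ \lambda_\ell=\nu}c_{ij\ell}^2 .
\]
This is the squared Hilbert--Schmidt norm of the trilinear form
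$(u,v,w)\mapsto\int uvw$ on the three eigenspaces. The manifolds of
Theorem~\ref{thm:A} have the same $T$, but they are locally isometric.
With multiplicities, even the local geometry can change.

\begin{maintheorem}\label{thm:C}
There are two isospectral metrics on $\mathbb S^7\times\mathbb T^3$ with
the same function $T$, of which one is homogeneous and the other is not
locally homogeneous.
\end{maintheorem}

\subsection{Open problems}
Our examples leave the following weaker forms of the conjecture undecided.

\begin{openproblem}
\emph{Are two closed manifolds with the same simple spectrum and the same
$|c_{ij\ell}|$ locally isometric?} Theorem~\ref{thm:C} shows that a proof
would have to use the simplicity of the spectrum.
\end{openproblem}

\begin{openproblem}
\emph{Does the conjecture hold for simply connected manifolds?} The proof
of Theorem~\ref{thm:A} relies on finite coverings.
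\end{openproblem}

\subsection{Structure}
Section~\ref{sec:background} reviews earlier work and gives more precise
versions of the three theorems. Section~\ref{sec:finite} constructs two
actions of a finite group, and Section~\ref{sec:covers} turns them into
the manifolds of Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C}
are proved in Sections~\ref{sec:all} and~\ref{sec:clifford}.

\section{Background and technical statements}\label{sec:background}

It is often the absolute values of triple products, and not the products
themselves, that are accessible. On arithmetic surfaces, Watson's formula
\cite{Watson} expresses their squares through central values of
$L$-functions. On a general manifold, the numbers $T(\lambda,\mu,\nu)$ are
the masses of the joint spectral measure whose asymptotics were studied by
Wyman \cite{Wyman}.

Our counterexamples belong to the framework of Sunada \cite{Sunada}, in
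which two finite coverings with equivalent permutation representations are
isospectral. Eigenfunctions can be transplanted from one covering to the
other \cite{Berard}, but transplantation is only linear and need not
preserve any nonlinear quantity. The new point is a pair of coverings for
which, on any $k$ members of an eigenbasis, it is induced up to signs by a
common quotient.

\begin{theorem}\label{thm:techA}
For each $k\geq1$ there is a finite $2$-group $G$ with the following
property. If $B$ is a closed connected manifold whose fundamental group
surjects onto $G$, then there are connected finite coverings
$p_\eps\colon M_\eps\to B$, $\eps\in\{0,1\}$, such that:
\begin{enumerate}
\item For every metric on $B$, the lifted metrics on $M_0$ and $M_1$ are
isospectral, and there are real orthonormal eigenbases $(\phi^0_j)$ and
$(\phi^1_j)$ as follows. For any $j_1,\dots,j_k$ there exist Riemannian
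coverings $q_\eps\colon M_\eps\to Y$ of equal degree and eigenfunctions
$\psi_1,\dots,\psi_k$ on $Y$ with
\[
  \phi^0_{j_i}=\psi_i\circ q_0,\qquad \phi^1_{j_i}=\pm\psi_i\circ q_1 .
\]
\item For a residual set of smooth metrics on $B$, the spectra of $M_0$ and
$M_1$ are simple, and $M_0$ is not isometric to $M_1$.
\end{enumerate}
\end{theorem}

\noindent The group $G$ is a semidirect product, and the two coverings come
from two of its actions on affine spaces over $\F_2$. Such groups are a
familiar source of equivalent permutation representations; see
\cite{dSL}. The way we hide a single parity from all bounded tests is
modeled on the graphs of Cai, F\"urer and Immerman \cite{CFI}.

Part (b) requires a generic simplicity statement. Zelditch \cite{Zelditch}
proved one for coverings when the irreducible representations have degree
at most $n$, a condition that our groups violate in low dimensions.
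Arbitrary finite groups have recently been treated by Morozov and
Shelukhin \cite{MS}. We include a direct proof of the case we need, and
claim no novelty for that statement.

For Theorem~\ref{thm:B}, only the squares of the eigenfunctions are needed.

\begin{theorem}\label{thm:techB}
Let $M$ and $M'$ be isospectral closed connected Riemannian manifolds with
real orthonormal eigenbases satisfying
\[
  \int_M\phi_{j_1}^2\cdots\phi_{j_k}^2
  =\int_{M'}(\phi'_{j_1})^2\cdots(\phi'_{j_k})^2
\]
for all $k\geq1$ and all $j_1,\dots,j_k$. Then $M$ and $M'$ are isometric.
\end{theorem}

\noindent When a homeomorphism matching the squares is given in advance,
the recovery of signs goes back to the work of Sun, Ovsjanikov and Guibas
on heat kernel signatures \cite{SOG}. We produce such a map locally from
the integrals, and then invoke the inverse spectral theorem of \cite{HLOS}.

To state the last result, let $\mathbf i_1,\mathbf i_2,\mathbf i_3$ be the
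standard imaginary quaternions and regard $\mathbb S^7$ as the unit sphere
of $\mathbb H^2$, with its round metric $g_0$. For $a=1,2,3$ put
\[
  J_a^\pm(u,v)=(\mathbf i_au,\pm\mathbf i_av),\qquad
  \alpha_a^\pm=\langle J_a^\pm x,dx\rangle .
\]
Let $\theta_1,\theta_2,\theta_3$ be coordinates on
$\mathbb T^3=\R^3/2\pi\mathbb Z^3$.

\begin{theorem}\label{thm:techC}
On $\mathbb S^7\times\mathbb T^3$, the metrics
\[
  g^\pm=g_0+\sum_{a=1}^3(d\theta_a+\alpha_a^\pm)^2
\]
are isospectral and have the same function $T$. The metric $g^+$ is
homogeneous, and $g^-$ is not locally homogeneous.
\end{theorem}

\noindent The isospectrality is an instance of the torus method of Gordon
and Schueth \cite{Gordon,Schueth}, and the change of sign from $J^+$ to
$J^-$ is the one exploited by Szab\'o \cite{Szabo}. Greilhuber and Speciel
\cite{GS} used the vector fields $J_a^-x$ to show that the $c_{ij\ell}$,
without the eigenvalues, do not detect local homogeneity. In
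Theorem~\ref{thm:techC} the eigenvalues are retained and only the norms of
the triple products are prescribed.

\section{Two affine actions}\label{sec:finite}

Fix $k\geq1$. Let $H=\F_2^{k+1}$, and let $I$ be the set of nonzero linear
forms on $H$. Let $\Omega$ be the vector space over $\F_2$ with coordinates
$(a_\xi,b_\xi)_{\xi\in I}$. For $h\in H$, define linear maps
\[
  N_h(a_\xi,b_\xi)_{\xi\in I}=(\xi(h)b_\xi,0)_{\xi\in I},\qquad
  \tau(a_\xi,b_\xi)_{\xi\in I}=\sum_{\xi\in I}b_\xi .
\]
The map $h\mapsto N_h$ is linear, and $N_hN_{h'}=0$ and $\tau\circ N_h=0$
for all $h,h'$. Hence $H$ acts on $\Omega$ by the maps $1+N_h$, and this
action preserves $\tau$. Set
\[
  V=\ker\tau,\qquad G=V\rtimes H,\qquad X_\eps=\tau^{-1}(\eps).
\]
The group $G$ acts on $\Omega$ by affine maps, with $V$ acting by
translations. It is transitive on $X_0$ and on $X_1$.

\begin{lemma}\label{lem:distinct}
The $G$-sets $X_0$ and $X_1$ are not isomorphic.
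\end{lemma}

\begin{proof}
A point of $\Omega$ is fixed by $H$ exactly when all its coordinates
$b_\xi$ vanish. So $H$ has a fixed point in $X_0$ and none in $X_1$.
\end{proof}

\subsection{The permutation representations}
Give $\R^{X_\eps}$ its standard inner product. A linear form
$\chi\in V^*$ has two extensions to $\Omega$, which differ by $\tau$.
Since $\tau$ is constant on $X_\eps$, the line
$L_\chi\subset\R^{X_\eps}$ spanned by $(-1)^{\tilde\chi}$ is the same for
both extensions $\tilde\chi$. The group $V$ acts on $L_\chi$ by the
character $(-1)^\chi$. These $|V|$ characters are distinct, so
$\R^{X_\eps}$ is the orthogonal sum of the lines $L_\chi$. The group $H$
permutes the lines according to its action on $V^*$. For an $H$-orbit
$O\subset V^*$, let
\[
  R_O^\eps=\bigoplus_{\chi\in O}L_\chi\subset\R^{X_\eps}.
\]

\begin{lemma}\label{lem:irreducible}
Each $R_O^\eps$ is an irreducible representation of $G$. Every
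$G$-equivariant linear map $R_O^\eps\to\R^{X_\eps}$ is a scalar multiple
of the inclusion.
\end{lemma}

\begin{proof}
A $V$-invariant subspace of $R^\eps_O$ is a sum of lines $L_\chi$, and $H$
permutes these transitively. A $V$-equivariant map acts on each $L_\chi$
by a scalar, and $H$-equivariance makes these scalars equal.
\end{proof}

\subsection{Common quotients}
The next lemma is the heart of the construction. It says that $k$ of the
summands $R_O^\eps$ never see the parity $\eps$.

\begin{lemma}\label{lem:quotient}
Let $O_1,\dots,O_k$ be $H$-orbits in $V^*$. There are a $G$-set $Z$ and
equivariant surjections $X_0\to Z$ and $X_1\to Z$, all of whose fibers have
the same size, with the following property. For each $i$ there is a
$G$-invariant subspace of $\R^Z$ whose pullback to $X_\eps$ is
$R_{O_i}^\eps$ for both values of $\eps$.
\end{lemma}

\begin{proof}
Choose $\chi_i\in\Omega^*$ extending an element of $O_i$. Since $N_h$ is
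linear in $h$, the set
\[
  D=\Big\{\sum_{i=1}^k\chi_i\circ N_{h_i}\;:\;h_1,\dots,h_k\in H\Big\}
\]
is a subspace of $\Omega^*$. We claim that $\tau\notin D$. Given
$h_1,\dots,h_k$, there is a form $\xi\in I$ vanishing on all of them,
because $\dim H=k+1$. Let $e\in\Omega$ have $b_\xi=1$ and all other
coordinates zero. Then $N_{h_i}e=0$ for every $i$, whereas $\tau(e)=1$.
This proves the claim.

Let $A$ be the span of $D$, $\chi_1,\dots,\chi_k$ and $\tau$. By the claim,
we may write $A=U\oplus\F_2\tau$ with $D\subset U$. For every $\psi\in A$
and $h\in H$ we have $\psi\circ N_h\in D$. Hence $A$ and $U$ are
$H$-invariant, and so is the annihilator $U^\perp\subset\Omega$. Let
$Z=\Omega/U^\perp$, with the induced action of $G$.

Since $\tau\notin U$, the form $\tau$ does not vanish on $U^\perp$. Each
coset of $U^\perp$ therefore meets each of $X_0$ and $X_1$ in exactly half
of its points. This gives the required surjections.

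Every $\chi\in O_i$ has an extension in $A$, and hence exactly one
extension $\tilde\chi$ in $U$. The function $(-1)^{\tilde\chi}$ is defined
on $Z$. As $\chi$ ranges over $O_i$, these functions span a $G$-invariant
subspace of $\R^Z$, which pulls back to $R^\eps_{O_i}$ on $X_\eps$.
\end{proof}

\section{From actions to manifolds}\label{sec:covers}

Fix a surjection $\pi_1(B)\to G$ and a metric on $B$, and let
$\widetilde B$ be the universal cover. A transitive $G$-set $X$ defines a
connected Riemannian covering
\[
  M_X=\pi_1(B)\backslash(\widetilde B\times X)\longrightarrow B,
\]
and a map of $G$-sets defines a map of coverings. We set
$M_\eps=M_{X_\eps}$.

A real function $u$ on $M_X$ is the same as a $\pi_1(B)$-equivariant map
$\bu\colon\widetilde B\to\R^X$, and the Laplacian acts on $\bu$
componentwise. The sum of a product $uv$ over the fiber of $M_X\to B$ is
the function $\langle\bu,\bv\rangle$ on $B$. It follows that
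\[
  L^2(M_\eps)=\bigoplus_O L^2_O(M_\eps),
\]
where $L^2_O(M_\eps)$ consists of those $u$ for which $\bu$ takes values in
$R_O^\eps$. This decomposition is orthogonal and is preserved by the
Laplacian.

\subsection{Matching the eigenfunctions}

\begin{proof}[Proof of Theorem~\ref{thm:techA}(a)]
Apply Lemma~\ref{lem:quotient} with all the orbits equal to $O$. Inverting
the pullback to $X_0$ and then pulling back to $X_1$ gives a
$G$-equivariant linear isometry
\[
  \iota_O\colon R_O^0\to R_O^1 .
\]
By Lemma~\ref{lem:irreducible}, the only other such isometry is
$-\iota_O$. The maps $\bu\mapsto\iota_O\bu$ together form a unitary
operator $L^2(M_0)\to L^2(M_1)$ which intertwines the Laplacians. Choose an
orthonormal eigenbasis $(\phi_j^0)$ of which each member lies in some
$L^2_O(M_0)$, and let $(\phi_j^1)$ be its image.

Given $j_1,\dots,j_k$, let $O_i$ be the orbit with
$\phi^0_{j_i}\in L^2_{O_i}(M_0)$. Take $Z$ from Lemma~\ref{lem:quotient}
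for these orbits, put $Y=M_Z$, and let $q_\eps\colon M_\eps\to Y$ be the
induced coverings. They have equal degree. Since $R^0_{O_i}$ is pulled back
from $Z$, we have $\phi^0_{j_i}=\psi_i\circ q_0$ for an eigenfunction
$\psi_i$ on $Y$. Passing from $X_0$ to $X_1$ through $Z$ is again an
equivariant isometry $R^0_{O_i}\to R^1_{O_i}$, so it equals
$\pm\iota_{O_i}$. Therefore $\psi_i\circ q_1=\pm\phi^1_{j_i}$.
\end{proof}

\subsection{Simplicity of the spectrum}
We use Aronszajn's theorem \cite{Aronszajn}: a solution of
$(\Delta-\lambda)u=0$ on a connected open set which vanishes to infinite
order at a point is zero. We first record a local consequence.

\begin{lemma}\label{lem:local}
Let $\Phi$ be a fundamental solution of $\Delta-\lambda$ on a small ball,
with pole at the center $y$, and let $\eta$ solve
$(\Delta-\lambda)\eta=0$ on that ball. If $\eta\Phi$ agrees away from $y$
with a function which is smooth on the ball, then $\eta=0$.
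\end{lemma}

\begin{proof}
Use normal coordinates $z$ at $y$, and call the smooth function $\sigma$.
If $\eta\neq0$, its leading Taylor term is a nonzero homogeneous polynomial
$Q$ of some degree $d$, and the equation shows that $Q$ is harmonic. As
$z\to0$ we have $\Phi\sim c\log|z|$ if $n=2$, and $\Phi\sim c|z|^{2-n}$ if
$n\geq3$, where $c\neq0$.

If $n=2$, then $\sigma=O(|z|^d|\log|z||)$. Since $\sigma$ is smooth, this
improves to $\sigma=O(|z|^d)$, which fails along any ray on which
$Q\neq0$.

If $n\geq3$, then $t^{n-2-d}\sigma(tz)\to cQ(z)|z|^{2-n}$ as $t\downarrow0$.
The limit is not identically zero, so it is the leading Taylor polynomial
$Q_1$ of $\sigma$. Thus $c^2Q^2=|z|^{2(n-2)}Q_1^2$, and the irreducible
polynomial $|z|^2$ divides $Q$. No nonzero harmonic polynomial is divisible
by $|z|^2$.
\end{proof}

\begin{proposition}\label{prop:simple}
For a residual set of smooth metrics on $B$, the spectrum of $M_\eps$ is
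simple.
\end{proposition}

\begin{proof}
Write $M=M_\eps$ and $X=X_\eps$. For each $j\geq1$, the set of metrics on
$B$ for which the eigenvalue $\lambda_j$ of $M$ is simple is open, so it is
enough to prove that it is dense. Suppose it misses a nonempty open set
$\mathcal U$, and choose a metric in $\mathcal U$ which minimizes the
multiplicity $m\geq2$ of $\lambda_j$. For nearby metrics there are exactly
$m$ eigenvalues near this one, and by minimality they coincide. After
shrinking $\mathcal U$, we may therefore assume that $\lambda_j$ has
multiplicity $m$ throughout $\mathcal U$.

Fix $g\in\mathcal U$, and let $E$ be the eigenspace of
$\lambda=\lambda_j>0$. For $f\in C^\infty(B)$, consider the metrics
$g_t=e^{2tf}g$. As the multiplicity is constant, the eigenvalue and the
projection onto its eigenspace depend smoothly on $t$
\cite[Chapter VII]{Kato}. Each $u\in E$ thus extends to a smooth family
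$u_t$ of eigenfunctions.

\smallskip
\noindent\emph{First variation.} We have
$\Delta_t=e^{-2tf}\big(\Delta-(n-2)t\langle df,d\,\cdot\,\rangle\big)$.
Differentiating the eigenvalue equation at $t=0$ gives
\[
  (\Delta-\lambda)\dot u
  =\dot\lambda u+2\lambda fu+(n-2)\langle df,du\rangle .
\]
Also $(\Delta-\lambda)(fu)=u\Delta f-2\langle df,du\rangle$. Hence
$w_u=\dot u+\frac{n-2}2fu$ satisfies
\begin{equation}\label{eq:variation}
  (\Delta-\lambda)w_u=(\dot\lambda+Pf)u,\qquad
  P=2\lambda+\tfrac{n-2}2\Delta .
\end{equation}
The operator $P$ is bijective on $C^\infty(B)$. Pairing
\eqref{eq:variation} with any $v\in E$ orthogonal to $u$ gives
$\int_B(Pf)\langle\bu,\bv\rangle=0$ for all $f$. So
\begin{equation}\label{eq:orth}
  \langle\bu,\bv\rangle=0\ \text{ on }B
  \qquad\text{whenever }u,v\in E\text{ are orthogonal}.
\end{equation}
A symmetric bilinear form which vanishes on orthogonal pairs is a multiple
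of the inner product. Consequently there is a function $\rho$ on $B$, of
integral one, with
$\langle\bu,\bv\rangle=\langle u,v\rangle_{L^2}\,\rho$ for all $u,v\in E$.

\smallskip
\noindent\emph{Second variation.} Let $u,v\in E$ be nonzero and orthogonal,
and extend them to families which remain orthogonal for $g_t$. Since
\eqref{eq:orth} holds for every metric in $\mathcal U$, we may
differentiate it in $t$. Using \eqref{eq:orth} once more, we find that the
fiberwise sum of $w_uv+uw_v$ vanishes.

Let $S$ be the operator which inverts $\Delta-\lambda$ on $E^\perp$ and
vanishes on $E$, and put $F=Pf$. By \eqref{eq:variation}, both
$w_u-S(Fu)$ and $w_v-S(Fv)$ lie in $E$. The fiberwise sum of
$vS(Fu)+uS(Fv)$ is therefore a constant multiple of $\rho$. Its integral is
zero because the range of $S$ is orthogonal to $E$, so it vanishes.

Here $F\in C^\infty(B)$ is arbitrary. Identify a small ball in $B$ with one
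of its lifts to $\widetilde B$. Over this ball the kernel of $S$ is a
matrix $S(z,y)\in\operatorname{End}(\R^X)$, smooth for $z\neq y$, and we
have shown that
\[
  \langle\bv(z),S(z,y)\bu(y)\rangle+\langle\bu(z),S(z,y)\bv(y)\rangle=0,
  \qquad z\neq y .
\]
For fixed $y$, the matrix $(\Delta-\lambda)S(\cdot,y)$ is
$\delta_y\operatorname{Id}$ plus a smooth term. By elliptic regularity,
$S(\cdot,y)$ is $\Phi\operatorname{Id}$ plus a smooth term near $y$, where
$\Phi$ is a local fundamental solution. Lemma~\ref{lem:local} now shows that
\begin{equation}\label{eq:twopoint}
  \langle\bv(z),\bu(y)\rangle+\langle\bu(z),\bv(y)\rangle=0
\end{equation}
for $z$ near $y$. By unique continuation in $z$ and then in $y$,
\eqref{eq:twopoint} holds on $\widetilde B\times\widetilde B$.

\smallskip
\noindent\emph{Conclusion.} The space $E$ is the sum of its intersections
with the spaces $L^2_O(M)$. Choose a unit vector $u$ in one of these
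intersections, and a unit vector $v\in E$ orthogonal to $u$. Applying
\eqref{eq:twopoint} to the orthogonal pair $u+v$, $u-v$ gives
\[
  \langle\bu(z),\bu(y)\rangle=\langle\bv(z),\bv(y)\rangle
  \qquad\text{for all }z,y\in\widetilde B .
\]
Thus $\bu(z)\mapsto\bv(z)$ extends to a linear isometry from the span of
the values of $\bu$ into $\R^X$. This span is $G$-invariant and the
isometry is $G$-equivariant, since $\bu$ and $\bv$ are equivariant. By
Lemma~\ref{lem:irreducible}, the span is $R^\eps_O$ and the isometry is
plus or minus the inclusion. So $v=\pm u$, a contradiction.
\end{proof}

\subsection{Completing the construction}

\begin{proof}[Proof of Theorem~\ref{thm:techA}(b)]
Sunada \cite{Sunada} showed that, for a residual set of smooth metrics on a
closed manifold of dimension at least two, no two disjoint nonempty open
subsets are isometric. Take such a metric on $B$, and suppose that
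$\Psi\colon M_0\to M_1$ is an isometry. Locally,
$p_1\circ\Psi\circ p_0^{-1}$ is an isometry between open subsets of $B$, so
it fixes every point. Hence $\Psi$ is an isomorphism of coverings, and
$X_0$ and $X_1$ are isomorphic $G$-sets. This contradicts
Lemma~\ref{lem:distinct}. It remains to intersect this residual set with
those of Proposition~\ref{prop:simple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The fundamental group of a closed orientable surface $\Sigma$ of large
genus surjects onto $G$. Take $B=\Sigma$ if $n=2$, and
$B=\Sigma\times\mathbb S^{n-2}$ otherwise. By Baire's theorem there is a
metric on $B$ as in Theorem~\ref{thm:techA}(b); let $M=M_0$ and $M'=M_1$.
Their real orthonormal eigenbases are unique up to signs, so part (a)
applies to any choice of them, up to signs. With suitable $s_i$, both
integrals in Theorem~\ref{thm:A} equal
$(\deg q_0)\int_Yf(\psi_1,\dots,\psi_k)$.

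For the last assertion, fix $j$. Given $i$ and $i'$, apply what we have
proved to $k$ indices which include $i,i',j$. We obtain a single sign $s$
with $c'_{iij}=s\,c_{iij}$ and $c'_{i'i'j}=s\,c_{i'i'j}$. The ratio
$c'_{iij}/c_{iij}$ is therefore the same for every $i$ with
$c_{iij}\neq0$. Multiply $\phi'_j$ by this ratio whenever there is such an
$i$. Doing so for every $j$ gives $c'_{iij}=c_{iij}$ throughout.
\end{proof}

\section{Products of all orders}\label{sec:all}

We rely on the following result of Helin, Lassas, Oksanen and Saksala
\cite{HLOS}. A closed connected Riemannian manifold of dimension at least
two is determined up to isometry by its eigenvalues and the restrictions of
an orthonormal eigenbasis to a nonempty open set with smooth boundary. The
open set is given only as a smooth manifold.

\begin{proof}[Proof of Theorem~\ref{thm:techB}]
By Weyl's law, $M$ and $M'$ have the same dimension and volume. Push their
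volume measures forward to $\R^{\mathbb N}$ by the maps
$x\mapsto(\phi_j(x)^2)_j$ and $x'\mapsto(\phi_j'(x')^2)_j$. The resulting
measures are compactly supported and have the same moments, so they are
equal by the Stone--Weierstrass theorem. Their supports are the images of
the two maps. Hence, for each $x\in M$, there is $x'\in M'$ with
\begin{equation}\label{eq:moduli}
  |\phi'_j(x')|=|\phi_j(x)|\qquad\text{for all }j .
\end{equation}

Finite sums of eigenfunctions are dense in $C^1$, so for large $J$ the maps
$\Theta=(\phi_0,\dots,\phi_J)$ and $\Theta'=(\phi_0',\dots,\phi_J')$ are
embeddings. For a diagonal matrix $s$ with entries $\pm1$, let $A_s$ be the
set of $x\in M$ for which some $x'$ satisfies both \eqref{eq:moduli} and
$\Theta'(x')=s\Theta(x)$. These finitely many closed sets cover $M$, so one
of them contains a ball $W$. After shrinking $W$, the map
$\Psi=(\Theta')^{-1}\circ s\Theta$ is a diffeomorphism from $W$ onto a
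smoothly bounded open subset of $M'$. It satisfies
$|\phi_j'\circ\Psi|=|\phi_j|$ for all $j$.

Fix $j$, and let $C_\pm$ be the closure in $W$ of the interior of
$\{\phi_j'\circ\Psi=\pm\phi_j\}$. These two sets cover $W$, because
$\{\phi_j\neq0\}$ is dense. At a common point, the Taylor series of
$\phi_j$ would equal its own negative, contrary to Aronszajn's theorem. As
$W$ is connected, one of $C_\pm$ is all of $W$.

After changing the signs of some $\phi'_j$, we therefore have
$\phi_j'\circ\Psi=\phi_j$ on $W$ for every $j$. The result quoted above
shows that $M$ and $M'$ are isometric.
\end{proof}

\noindent Theorem~\ref{thm:B} follows, since the integrals in
Theorem~\ref{thm:techB} are nonnegative.

\section{Two metrics on \texorpdfstring{$\mathbb S^7\times\mathbb T^3$}{S7 x T3}}
\label{sec:clifford}

For $m\in\R^3$, write $\mathbf i_m=\sum_am_a\mathbf i_a$, and define
$J_m^\pm$ and $\alpha_m^\pm$ likewise. The proof rests on two facts. The
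systems $J^+$ and $J^-$ are conjugate on every plane in $\R^3$, and three
torus weights which sum to zero always lie in a plane.

\begin{proof}[Proof of Theorem~\ref{thm:techC}]
Both metrics have the product volume form and are invariant under
translations of $\mathbb T^3$. On functions $f(x)e^{im\cdot\theta}$ of
weight $m\in\mathbb Z^3$, the Laplacian of $g^\pm$ acts on $f$ by
\[
  (d-i\alpha_m^\pm)^*(d-i\alpha_m^\pm)+|m|^2 .
\]
Each complexified eigenspace is the orthogonal sum of its weight spaces.

Given a plane $\Pi\subset\R^3$, choose a unit vector $\omega$ normal to
$\Pi$, and define $A\in O(8)$ by $A(u,v)=(u,\mathbf i_\omega v)$. For
$m\in\Pi$, the quaternions $\mathbf i_m$ and $\mathbf i_\omega$
anticommute. Hence $A^{-1}J_m^+A=J_m^-$ and $A^*\alpha_m^+=\alpha_m^-$.
Pullback by $(x,\theta)\mapsto(Ax,\theta)$ preserves products and
integrals, and it intertwines the two Laplacians on all weights in $\Pi$.
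Every weight lies in some plane, so the metrics are isospectral.

The Hilbert--Schmidt norm defining $T(\lambda,\mu,\nu)$ may be computed in
complex orthonormal bases of weight vectors. It is then a sum of
contributions indexed by triples of weights $(m,m',m'')$, and a
contribution vanishes unless $m+m'+m''=0$. Each remaining triple lies in a
plane $\Pi$, and the pullback associated with $\Pi$ shows that its
contribution is the same for $g^+$ and $g^-$. So the two functions $T$
agree.

The right action of $\mathrm{Sp}(2)$ on $\mathbb H^2$ commutes with each
$J_a^+$ and is transitive on $\mathbb S^7$. Together with the translations
of $\mathbb T^3$, it makes $g^+$ homogeneous.

We turn to $g^-$, and drop the superscript. The $J_a$ are anticommuting
orthogonal complex structures, so $x,J_1x,J_2x,J_3x$ are orthonormal at each
$x\in\mathbb S^7$. Put $\beta_a=d\theta_a+\alpha_a$. The six forms
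$\alpha_a,\beta_a$ are orthonormal, and their common kernel $\mathcal D$ is
a distribution of rank four. Moreover,
\[
  d\alpha_a=d\beta_a=F_a,\qquad F_a(X,Y)=2\langle J_aX,Y\rangle .
\]
We apply the Ricci formulas for a principal torus bundle
\cite[Chapter 9]{Besse}. Identify horizontal vectors with tangent vectors
to $\mathbb S^7$, and let $(e_i)$ be an orthonormal frame on the sphere.
For horizontal $X$,
\begin{align*}
  \Ric(X,X)&=6|X|^2-\tfrac12\textstyle\sum_a|\iota_XF_a|^2
            =2\sum_a\alpha_a(X)^2,\\
  \Ric(\partial_{\theta_a},\partial_{\theta_b})
           &=\tfrac14\textstyle\sum_{i,j}F_a(e_i,e_j)F_b(e_i,e_j)=6\delta_{ab},\\
  \Ric(X,\partial_{\theta_a})&=\tfrac12(d^*F_a)(X)=6\alpha_a(X).
\end{align*}
Here we used $|\iota_XF_a|^2=4(|X|^2-\alpha_a(X)^2)$, and
$d^*d\alpha_a=12\alpha_a$, which holds because $\alpha_a$ is dual to a
Killing field on $\mathbb S^7$. Since $2\cdot6\neq6^2$, the kernel of
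$\Ric$ is exactly $\mathcal D$. Every local isometry thus preserves
$\mathcal D$.

For sections $X,Y$ of $\mathcal D$, let $\Lambda(X,Y)$ be the component of
$[X,Y]$ orthogonal to $\mathcal D$. This defines a tensor, and
$|\Lambda|^2$ is preserved by local isometries. Both $\alpha_a([X,Y])$ and
$\beta_a([X,Y])$ equal $-2\langle J_aX,Y\rangle$. Let $\mathcal Q$ be the
span of $x,J_1x,J_2x,J_3x$ in $\R^8$, so that $\mathcal D$ is identified
with $\mathcal Q^\perp$. Then $|\Lambda|^2$ is eight times the sum over $a$
of the squared Hilbert--Schmidt norms of the compressions of $J_a$ to
$\mathcal Q^\perp$.

The two diagonal $4\times4$ blocks of an orthogonal $8\times8$ matrix have
the same Hilbert--Schmidt norm, so we may compress to $\mathcal Q$ instead.
In the given basis of $\mathcal Q$, the compression of $J_a$ has two entries
equal to $\pm1$, two entries equal to
\[
  \pm\langle J_1J_2x,J_3x\rangle=\pm(|u|^2-|v|^2),\qquad x=(u,v),
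\]
and all other entries zero. Therefore
\[
  |\Lambda|^2=48\big(1+(|u|^2-|v|^2)^2\big).
\]
This function is not constant, so $g^-$ is not locally homogeneous.
\end{proof}

\end{document}
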